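\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bR}{{\bf R}}
\newcommand{\dr}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\La}{\Lambda}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\st}[1]{\bigskip\noindent{\it #1.}\ }
\newcommand{\pf}{\medskip\noindent{\it Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

{\parindent=0pt
{\large\bf Arbitrary Motion as Geodesic Motion of a Linear Connection}
\bigskip

We show that the solutions of an arbitrary second order dynamic equation on
$X\to\bR$ which start in a given compact set are followed, for all time and
with any prescribed accuracy, by the geodesics of a single linear connection
on $TX\to X$. Relativistic equations of motion are limits of geodesic equations
of metric linear connections, and the limits of all linear connections are
exactly the reversible sprays. We bound the size of these connections from
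below and compare the Jacobi fields.}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{INTRODUCTION}

Since Cartan (1923), to geometrize a force has meant to absorb it into a
connection. Mangiarotti and Sardanashvily (1999, 2000) proved that this can be
done for every nonrelativistic dynamic equation, provided that nonlinear
connections are admitted. Their connection can be taken linear precisely when
the equation is at most quadratic in the velocities. Outside this class, one
either keeps a nonlinear connection (Del Riego and Parker, 2007; Giachetta
{\it et al.}, 2009; L\'opez-Monsalvo, 2026) or enlarges the space, in the
spirit of Eisenhart (1928). We show that neither is needed once an arbitrarily
small error in positions and velocities is allowed. Section 4 contains examples
and shows that several features of our statements cannot be improved. Jacobi
fields are treated in Section 5.

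All data are smooth unless otherwise stated. Let $X\to\bR$ be a configuration
bundle with coordinates $(x^0=t,x^i)$, $i=1,\ldots,n$. Its velocity phase space
$J^1X$, with coordinates $(t,x^i,u^i)$, is the subbundle $\dot x^0=1$,
$\dot x^i=u^i$ of $TX$. We identify a dynamic equation
$\ddot x^i=\xi^i(t,x,u)$ with the vector field
\[
\xi=\dr_t+u^i\dr_i+\xi^ie_i,\qquad e_i=\dr/\dr u^i .
\]
The geodesic equation of a linear connection $K$ on $TX\to X$ is written as
$\ddot x^\mu=K_\lambda{}^\mu{}_\nu\dot x^\lambda\dot x^\nu$. Let us call $K$
nonrelativistic if it is symmetric and $K_\lambda{}^0{}_\nu=0$. Its geodesics
with $\dot x^0=1$ are then the solutions of the dynamic equation $\xi_K$ given by
\[
\ddot x^i=K_j{}^i{}_ku^ju^k+2K_0{}^i{}_ju^j+K_0{}^i{}_0 .
\]
Denote by $\Phi_t$ and $\Phi^K_t$ the evolution maps of $\xi$ and $\xi_K$ from a
fixed instant $t_0$ to $t$, and fix a Riemannian distance $d$ on $J^1X$. Our
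main result is the following.

\st{Proposition 1} Let $\xi$ be any dynamic equation, $D$ a compact set of
initial data at $t_0$, and $I\ni t_0$ an open interval, possibly all of $\bR$,
on which the solutions with data in $D$ exist. For every continuous function
$\delta:I\to(0,\infty)$, there is a nonrelativistic linear connection $K$ over
$I$ whose geodesics with data in $D$ exist on $I$ and satisfy
\begin{equation}
d(\Phi^K_t(z),\Phi_t(z))<\delta(t)\qquad\mbox{for all }t\in I,\ z\in D. \tag{1}
\end{equation}
The components $K_j{}^i{}_k$ can be those of any nonrelativistic connection
given in advance.
\medskip

Thus the map $\Phi^K_t\circ\Phi_t^{-1}$ transforms $\xi$ exactly into a geodesic
equation of a linear connection, and it moves the given solutions by less than
$\delta(t)$. No stability of $\xi$ is assumed, and $\delta$ may decay
arbitrarily fast, as in the approximation theorem of Carleman (1927) for
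functions. On $\bR\times\bR^n$, equations of the form
$\ddot x^i=b^i_j(t,x)\dot x^j+f^i(t,x)$ already suffice.

In the relativistic case we obtain convergence on compact time intervals. Let us
say that a vector field $V$ on a manifold $M$ is a limit of vector fields $V_j$
if, on each compact subset of the domain of the flow of $V$ in $\bR\times M$,
the flows of $V_j$ are eventually defined and converge uniformly to that of $V$.

\st{Proposition 2} Let $(X,g)$ be a time-oriented Lorentzian manifold of
dimension at least two, and $W_g\subset TX$ its bundle of future unit timelike
vectors. Every second order equation on $W_g$ is a limit of geodesic equations
of linear connections with $\nabla g=0$.
\medskip

So torsion can imitate any relativistic force. If all directions are admitted at
once, the possible limits can be described completely.

\st{Proposition 3} Let $X$ be any manifold of dimension at least two. A second
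order equation $\ddot x^\mu=S^\mu(x,\dot x)$ on $TX\setminus0$ is a limit of
geodesic equations of symmetric linear connections if and only if it is a
reversible spray, i.e., $S^\mu(x,c\dot x)=c^2S^\mu(x,\dot x)$ for all $c\neq0$.
\medskip

Our connections are superpositions of short travelling waves. The appearance of
Lie brackets under fast oscillations is classical (Kurzweil and Jarn\'{\i}k,
1987; Sussmann and Liu, 1991), and Lemma 5 is a version of it. Lemma 6 follows
the saturation method of control theory (Jurdjevic and Kupka, 1985). Fast forcing
is known to produce velocity-dependent effective forces (see Besharat and Penin,
2026). The closest approximation theorems that we know are those of Turaev
(2003), Lee {\it et al.} (2021) and Kazandjian {\it et al.} (2025). They
approximate a phase space map at a final instant by means of forces of a special
form. Here whole trajectories are approximated and, in Proposition 1, for
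infinite time. In Proposition 3, every wave is in resonance with some geodesics,
so that ordinary averaging fails. We then use phase locking (Adler, 1946) and
the rotation number of a scalar equation, as in the homogenization theory of
Piccinini (1978) and Ibrahim and Monneau (2009), together with a duality argument
in the manner of Cybenko (1989).

\section{NONRELATIVISTIC EQUATIONS}

Here we prove Proposition 1. The first three lemmas are also used later.

Let $M$ be a manifold, embedded in some $\bR^N$. Given a compact set
$C\subset M$ and $T>0$, define the defect of two locally Lipschitz vector fields
by
\[
\Delta(V',V)=\sup\Big|z(b)-z(a)-\int_a^bV(z(\tau))\,d\tau\Big|,
\]
where $z:[a,b]\to C$ runs over the integral curves of $V'$ with $b-a\le T$.
The fields need only be defined near $C$.

\st{Lemma 4} Let a family of integral arcs of $V$, of duration at most $T$, lie
in a compact subset of the interior of $C$. If $\Delta(V',V)$ is small enough,
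the integral curves of $V'$ with the same initial points exist for the same
times and deviate from these arcs by at most ${\rm const}\cdot\Delta(V',V)$.

\pf Let $L$ be a Lipschitz constant of $V$ on $C$. While a curve of $V'$ stays
in $C$, Gronwall's inequality bounds the deviation by $e^{LT}\Delta(V',V)$. If
this is small, the curve cannot reach the boundary of $C$. \qed

\st{Lemma 5} Let $S$ be a locally Lipschitz vector field, $A$ and $B$ smooth
vector fields, and $\varphi$ a function with $A\varphi=B\varphi=0$. Suppose that
$\La=S\varphi$ is smooth and has no zero on
$C\cap({\rm supp}\,A\cup{\rm supp}\,B)$. Put
\begin{equation}
V_\e=S+\e^{-1/2}\Big(A\cos\frac{\varphi}{\e}+B\sin\frac{\varphi}{\e}\Big),
\qquad V=S+\frac{\La}{2}\Big[\frac{A}{\La},\frac{B}{\La}\Big]. \tag{2}
\end{equation}
Then $\Delta(V_\e,V)=O(\e^{1/2})$.

\pf Write $\tilde A=A/\La$, $\tilde B=B/\La$ and $\theta=\varphi/\e$. Along an
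integral curve of $V_\e$ we have $\dot\theta=\La/\e$. For a smooth function $F$,
put
\begin{align*}
F_1&=\sin\theta\,\tilde AF-\cos\theta\,\tilde BF,\\
F_2&=\tfrac14\sin2\theta\,(\tilde A\tilde B+\tilde B\tilde A)F
+\tfrac14\cos2\theta\,(\tilde A^2-\tilde B^2)F .
\end{align*}
In the derivative of $F-\e^{1/2}F_1-\e F_2$ along the curve, the terms of order
$\e^{-1/2}$ cancel. What remains is
\[
SF-\La(\cos\theta\,\tilde A+\sin\theta\,\tilde B)F_1-\La\,\dr_\theta F_2
+O(\e^{1/2})=VF+O(\e^{1/2}).
\]
Integrate this identity, taking for $F$ the coordinates of $\bR^N$. \qed

Now let $M$ be one of the phase spaces $J^1X$, $W_g$, $TX\setminus0$. By a force
we mean a vector field tangent to the fibres of $M\to X$. Two second order
equations differ by a force. If $\varphi$ is a function on $X$ and $A,B$ are
forces, then $A\varphi=B\varphi=0$, and $\La=d\varphi(\dot x)$ is the same for
all second order equations $S$.

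Fix a vector space $\cQ$ of smooth forces. A locally Lipschitz force $\si$ is
called removable on $C$ if
\[
\inf_{Q\in\cQ}\Delta(S+Q,S+\si)=0
\]
for every $T$ and every locally Lipschitz second order equation $S$.

\st{Lemma 6} Suppose that, on each compact set $C$, a force $\si$ is a uniform
limit of finite sums of forces removable on $C$. Then, for any second order
equation $S$, the equation $S+\si$ is a limit of equations $S+Q_j$ with
$Q_j\in\cQ$.

\pf Take a compact subset of the domain of the flow of $S+\si$, and choose $C$
containing the corresponding arcs in its interior. First replace $\si$ by a close
sum $\si_1+\cdots+\si_m$ of removable forces. Then replace $\si_m$ by some
$Q_m\in\cQ$, regarding all the other terms as the equation $S$ in the definition
of removability. Next replace $\si_{m-1}$ by $Q_{m-1}$, with $Q_m$ now among the
other terms, and so on. By Lemma 4, each of these $m+1$ steps moves the arcs as
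little as we please. Finally, exhaust the domain of the flow by compact sets.
\qed

We shall repeatedly use the following fact.

\medskip\noindent
$(*)$ If $r>0$ and $rR<1$, the functions $(1+k\cdot u)^{-1}$, $0<|k|<r$, span a
dense subspace of $C^1$ on the ball $|u|\le R$.
\medskip

Indeed, their closed span contains all their derivatives with respect to $k$ at
$k=0$, and hence all polynomials in $u$.

Let us call a force $(b^i_j(t,x)u^j+f^i(t,x))e_i$ on $J^1X$ affine. This notion
does not depend on the bundle coordinates. Adding an affine force to $\xi_K$
gives the equation of another nonrelativistic connection with the same components
$K_j{}^i{}_k$.

\st{Lemma 7} Let the solutions of a dynamic equation $\xi$ with data in a compact
set $D$ at $t=a$ exist on $[a,b]$, and let $K$ be a nonrelativistic connection.
There is an affine force $Q$, whose coefficients have compact support in
$a<t<b$, such that the following are arbitrarily close for $\xi_K+Q$ and $\xi$:

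(i) the solutions with data in $D$, uniformly on $[a,b]$;

(ii) the differentials on $D$ of the evolution maps from $a$ to $b$.

\pf Choose a compact set $C\subset J^1X$ containing the solutions in its
interior. We modify the equation finitely many times, changing (i) and (ii)
arbitrarily little each time.

First multiply the force $\xi-\xi_K$ by a function of $t$ with values in $[0,1]$
and compact support in $(a,b)$, equal to 1 outside two short end intervals. This
is a small modification by Gronwall's inequality for the equation and its
linearization. By a partition of unity, the resulting force is, on $C$, a finite
sum of forces, each supported over a compact subset of a bundle chart in $a<t<b$.

For one such term, choose functions $\chi_0,\chi_1$ with compact support in the
chart, such that $\chi_0=1$ on the support of the term and $\chi_1=1$ near
${\rm supp}\,\chi_0$. Put
\[
\varphi=t+\chi_1k_ix^i,\qquad \La=\dr_t\varphi+u^i\dr_i\varphi .
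\]
For all small $k$, we have $\La>0$ on $C$, and $\La=1+k\cdot u$ over
${\rm supp}\,\chi_0$. By the Weierstrass theorem and $(*)$, the term is a
$C^1$-limit on $C$ of sums of forces
\begin{equation}
\frac{\chi(t,x)}{1+k\cdot u}\,e_i,\qquad
{\rm supp}\,\chi\subset{\rm supp}\,\chi_0, \tag{3}
\end{equation}
with small $k\ne0$. We replace each term by such a sum.

Given a force (3), choose $j$ with $k_j\neq0$. The forces
\[
A=\chi_1\La\,e_j,\qquad B=-\frac{2\chi}{k_j}\,e_i
\]
are affine, and $\frac{\La}{2}[A/\La,B/\La]$ equals (3). As in Lemma 6, we
replace the forces (3) by the corresponding waves one at a time. Each step is a
passage from $V$ to $V_\e$ in (2), with $S$ smooth near $C$. Lemmas 4 and 5 show
that (i) changes little.

It remains to check (ii) for this step. Put $W_\e=V_\e/\La$ and $W=V/\La$, so that
$W_\e\varphi=W\varphi=1$. Since $\varphi=t$ near $t=a$ and $t=b$, the evolution
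maps are the flows of $W_\e$ and $W$ for the time $b-a$. Their differentials act
on the subbundle $H={\rm Ker}\,d\varphi$ of the tangent bundle of the interior of
$C$. Let $Y^T$ denote the tangent lift of a vector field $Y$. It is tangent to
$H$ whenever $Y\varphi$ is constant. The lift preserves brackets, and
$(f(\varphi)Y)^T=f(\varphi)Y^T$ on $H$. Hence, on $H$,
\begin{align*}
W_\e^T&=(S/\La)^T+\e^{-1/2}\Big(\tilde A^T\cos\frac{\varphi}{\e}
+\tilde B^T\sin\frac{\varphi}{\e}\Big),\\
W^T&=(S/\La)^T+\tfrac12[\tilde A^T,\tilde B^T].
\end{align*}
This is the situation of Lemma 5 on the manifold $H$, with $\La=1$. Lemma 4,
applied to the unit vectors of $H$ over $D$, gives the convergence of the
differentials. \qed

An error made on one time interval may grow without bound later. We shall cancel
it on the next interval, and this is why (ii) is needed.

In the setting of Proposition 1, choose instants $t_0<t_1<\cdots$ tending to
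$\sup I$. Choose compact neighbourhoods $D_j$ of $D$ such that
$D_{j+1}\subset{\rm int}\,D_j$ and $\Phi_t$ is defined on $D_j$ for
$t_0\le t\le t_{j+1}$.

\st{Lemma 8} For each $j$ there is $\delta_j>0$ with the following property. Let
$\Psi$ map a neighbourhood of $D_j$ into the fibre of $J^1X$ over $t_j$, and be
$\delta_j$-close to $\Phi_{t_j}$ in $C^1$ on $D_j$. Then there is a dynamic
equation $\xi'$ such that, for all $z$ near $D_{j+1}$, its solution starting at
$\Psi(z)$ stays within $\delta(t)/2$ of $\Phi_t(z)$ on $[t_j,t_{j+1}]$ and ends
at $\Phi_{t_{j+1}}(z)$.

\pf Using a Riemannian metric on the space of initial data, write
$\Phi_{t_j}^{-1}\Psi(z)=\exp_zY(z)$. The vector field $Y$ is $C^1$-small on
$D_j$. Fix a function $\vartheta(t)$ equal to 1 near $t_j$ and to 0 near
$t_{j+1}$. Let $s(t,z)$ be the projection of $\Phi_t(z)$ to $X$, and let
$\Gamma_t(z)\in J^1X$ be the 1-jet of the section
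\[
t\mapsto s\big(t,\exp_z(\vartheta(t)Y(z))\big).
\]
Then $\Gamma_{t_j}=\Psi$ and $\Gamma_{t_{j+1}}=\Phi_{t_{j+1}}$. Moreover,
$\Gamma_t(z)$ is a fixed smooth function of $(t,z,Y(z))$ which equals $\Phi_t(z)$
when $Y(z)=0$. So $\Gamma_t$ is $C^1$-close to $\Phi_t$ on $D_j$, uniformly for
$t$ in a neighbourhood of $[t_j,t_{j+1}]$.

For small $\delta_j$, it follows that $\Gamma_t$ embeds a fixed open
neighbourhood of $D_{j+1}$ and is within $\delta(t)/2$ of $\Phi_t$ there. The map
$(t,z)\mapsto\Gamma_t(z)$ is then a diffeomorphism onto an open subset of
$J^1X$. It carries $\dr_t$ to a dynamic equation, because each curve
$t\mapsto\Gamma_t(z)$ is the jet of a section. Glue this equation to $\xi$ by a
cutoff function equal to 1 near the curves with $z\in D_{j+1}$,
$t_j\le t\le t_{j+1}$. \qed

Now let us prove Proposition 1. Start from any nonrelativistic connection; one
exists by a partition of unity. Suppose that it has been modified over
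$[t_0,t_j]$ so that its evolution map $\Psi_j$ from $t_0$ to $t_j$ is
$\delta_j$-close to $\Phi_{t_j}$ in $C^1$ on $D_j$. This holds for $j=0$, where
both maps are the identity.

Take $\xi'$ from Lemma 8 with $\Psi=\Psi_j$. Apply Lemma 7 to $\xi'$ on
$[t_j,t_{j+1}]$, with the compact set $\Psi_j(D_{j+1})$. The evolution map of
$\xi'$ composed with $\Psi_j$ is exactly $\Phi_{t_{j+1}}$ near $D_{j+1}$. So a
sufficiently accurate choice in Lemma 7 gives (1) on $[t_j,t_{j+1}]$, and makes
$\Psi_{j+1}$ $\delta_{j+1}$-close to $\Phi_{t_{j+1}}$ in $C^1$ on $D_{j+1}$. This
continues the induction. The same construction, with time reversed, applies for
$t<t_0$. The added affine forces are supported in disjoint open time intervals
which do not accumulate in $I$. They therefore define a smooth connection over
$I$, and Proposition 1 follows.

\section{RELATIVISTIC EQUATIONS AND SPRAYS}

Let us first prove Proposition 2. We write $v=\dot x$ and regard a force as a
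vector in $T_xX$ depending on $v$. Let $\cQ$ consist of the forces $\alpha(v)v$,
where $\alpha$ is a 1-form with values in the $g$-skew endomorphisms of $TX$. If
$S_g$ is the Levi--Civita geodesic equation, then $S_g+\alpha(v)v$ is the
geodesic equation of a linear connection with $\nabla g=0$.

Any second order equation on $W_g$ is $S_g+\si$ with $g(\si,v)=0$. Normalizing
$g(v,v)=1$, we see that $\si$ is the value at $v$ of the skew endomorphism
$y\mapsto g(v,y)\si-g(\si,y)v$. Fix a compact set $C\subset W_g$. By a partition
of unity, we may assume that $\si$ is supported over a compact subset of a chart
in which $dx^0$ is timelike. There $\dot x^0\ne0$ on $W_g$, and
$u^i=\dot x^i/\dot x^0$ are fibre coordinates. Thus $\si$ is a sum of terms
$F(x,u)\dot x^0\,bv$, where $b$ runs over a local frame of skew endomorphisms.
By $(*)$, it is a uniform limit on $C$ of sums of forces
\begin{equation}
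\chi(x)\frac{(\dot x^0)^2}{\La}\,bv,\qquad \La=d\varphi(v),\qquad
\varphi=x^0+k_ix^i . \tag{4}
\end{equation}
Here the functions $\chi$ are supported where a fixed cutoff $\chi_1$ equals 1,
and $k$ is so small that $d\varphi$ is timelike on ${\rm supp}\,\chi_1$. Hence
$\La\neq0$ there.

Choose a function $\rho$ such that $l=dx^0-\rho\,d\varphi$ is orthogonal to
$d\varphi$. With $\sharp$ denoting the raising of an index, the endomorphism
\[
ay=\frac{l(y)\,d\varphi^\sharp-d\varphi(y)\,l^\sharp}
{g(d\varphi^\sharp,d\varphi^\sharp)}
\]
is skew and satisfies $d\varphi(av)=l(v)=\dot x^0-\rho\La$. The forces
$A=\chi_1\La\,av$ and $B=-2\chi\dot x^0\,bv$ belong to $\cQ$, and
\begin{gather*}
\frac{\La}{2}\Big[\frac A\La,\frac B\La\Big]
=\frac12[av,B]-\frac{l(v)}{2\La}B
=\chi\frac{(\dot x^0)^2}{\La}\,bv+Q_0,\\
Q_0=\frac{\rho}{2}B-\chi\big(dx^0(av)\,bv+\dot x^0(ba-ab)v\big)\in\cQ .
\end{gather*}
Lemma 5, applied to $S-Q_0$, shows that the force (4) is removable on $C$.
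Proposition 2 now follows from Lemma 6.

\medskip

We turn to Proposition 3. The flow of a linear connection satisfies
$\Phi_\tau(cv)=c\,\Phi_{c\tau}(v)$ for all $c\ne0$. This identity passes to a
limit, and differentiating it at $\tau=0$ shows that the limit is a reversible
spray.

For the converse, Lemma 5 is of no use, since $d\varphi(v)$ vanishes on a
hyperplane in every tangent space. The next lemma replaces it. It holds for all
velocities and all solutions.

\st{Lemma 9} Let $f\in C_c^\infty(\bR)$ and $\eta>0$. There are $L>0$ and smooth
functions $p(s,y)$, $q(s,y)$ on $\bR^2$, bounded together with their first
derivatives, such that $|p|\le\eta$ and the following holds. For every $u\in\bR$
and every solution of $dy/ds=u+p(s,y)$ on an interval $J$ of length $L$,
\[
\Big|\frac1L\int_Jq(s,y(s))\,ds-f(u)\Big|\le\eta .
\]

\pf Consider first the equation $d\theta/ds=w+\eta\sin\theta$ with constant $w$.
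If $|w|\le\eta$, a solution is confined between equilibria, and we put
$\varrho(w)=0$. If $|w|>\eta$, it is monotone and changes by $2\pi$ in the time
$2\pi/|\varrho(w)|$, where $\varrho(w)={\rm sgn}(w)\sqrt{w^2-\eta^2}$. In both
cases, its increment over an interval of length $\ell$ differs from
$\varrho(w)\ell$ by at most $2\pi$. Therefore
\begin{equation}
\Big|\int\eta\sin\theta\,ds-\ell\,h(w)\Big|\le2\pi,\qquad
h(w)=\varrho(w)-w. \tag{5}
\end{equation}
The function $h$ is continuous, $|h|\le\eta$, and $h(w)=O(1/|w|)$.

We claim that the translates of $h$ span a dense subspace of $C_0(\bR)$. The
function $\sqrt{\zeta^2-\eta^2}-\zeta$ is holomorphic in the upper half-plane
and is $O(1/|\zeta|)$ at infinity. Its boundary value is $h+ih_1$, where
$h_1(w)=\sqrt{\max(\eta^2-w^2,0)}$. So $h$ is, up to sign, the Hilbert transform
of $h_1$, and their Fourier transforms satisfy $|\hat h|=|\hat h_1|$. Since $h_1$
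has compact support, $\hat h_1$ is a nonzero entire function. Hence
$\hat h\neq0$ almost everywhere. If a finite measure $\nu$ annihilates all
translates of the odd function $h$, then $h*\nu=0$ in $L^2$. It follows that
$\hat\nu=0$ and $\nu=0$. The claim follows from the Hahn--Banach theorem.

We can thus choose numbers $c_r,\omega_r$, $r=1,\ldots,m$, with
\[
\sup_u\Big|f(u)-\frac1m\sum_{r=1}^mc_rh(u-\omega_r)\Big|\le\frac\eta3 .
\]
Cut the $s$-axis into intervals of length $\ell>2$ and label them cyclically by
$1,\ldots,m$. On an interval with label $r$, put
\[
p=\beta(s)\,\eta\sin(y-\omega_rs),\qquad q=c_rp .
\]
Here $\beta$ is $\ell$-periodic with values in $[0,1]$, vanishes near the ends of
the intervals, and equals 1 at distance at least 1 from them. Apply (5) to
$\theta=y-\omega_rs$. The mean of $q$ along any solution over this interval then
differs from $c_rh(u-\omega_r)$ by at most $|c_r|(2\pi+4\eta)/\ell$. Choose $\ell$
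so that this is at most $\eta/3$ for all $r$. Finally, take $L$ so much larger
than $m\ell$ that the two incomplete cycles at the ends of $J$ contribute an
error of at most $\eta/3$. \qed

Let now $M=TX\setminus0$, and let $\cQ$ be the space of all forces quadratic in
$v$. Adding such a force to the geodesic equation of a symmetric linear
connection gives another equation of this kind. We write
$\dot\dr_\mu=\dr/\dr\dot x^\mu$.

\st{Lemma 10} Let $\chi$ have compact support in a chart, let $E^\mu$ be
constants, and let $f\in C_c^\infty(\bR)$. The locally Lipschitz force
\[
\si=\chi(x)(\dot x^0)^2f(\dot x^1/\dot x^0)\,E^\mu\dot\dr_\mu,
\]
taken to be zero for $\dot x^0=0$, is removable on every compact set
$C\subset M$.

\pf Fix $S$, $T$ and a cutoff $\chi_1$ in the chart, with $0\le\chi_1\le1$ and
$\chi_1=1$ near ${\rm supp}\,\chi$. For small $\eta$, take $p,q,L$ from Lemma 9.
Below, $c$ and the constants in $O(\eta)$ do not depend on $\eta$ or $\e$. The
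symbol $o(1)$ refers to $\e\to0$ with $\eta$ fixed, uniformly over all curves. Put
\begin{gather*}
P(x)=\chi_1(x)\,p(x^0/\e,x^1/\e),\qquad q_\e(x)=q(x^0/\e,x^1/\e),\\
Q=\dot x^0\dot x^\lambda\dr_\lambda P\,\dot\dr_1
+\chi q_\e(\dot x^0)^2(E^\mu\dot\dr_\mu+PE^0\dot\dr_1)\in\cQ .
\end{gather*}
Let $z=(x,v):[a,b]\to C$ be an integral curve of $S+Q$ with $b-a\le T$. Define
$\tilde z=(x,w)$ by $w^1=v^1-Pv^0$ and $w^\mu=v^\mu$ for $\mu\ne1$, with
$\tilde z=z$ outside the chart. Then $\tilde z=z+O(\eta)$, so $\tilde z$ stays in
a fixed compact subset of $M$. The derivative of $P$ cancels in the equation for
$w$, which reads
\[
\dot w^\mu=S^\mu(x,v)-\delta^\mu_1PS^0(x,v)+\chi q_\e(w^0)^2E^\mu .
\]
In particular, the speed of $\tilde z$ is bounded independently of $\e$. Since
$S$ and $\si$ are locally Lipschitz, we obtain
\begin{equation}
z(b)-z(a)-\int_a^b(S+\si)(z)\,d\tau
=\int_a^b\big(q_\e-f(u)\big)G(\tilde z)\,w^0d\tau+O(\eta). \tag{6}
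\end{equation}
Here $u=w^1/w^0$, and $G=\chi w^0E^\mu\dot\dr_\mu$ is regarded as a smooth
$\bR^N$-valued function on $M$.

Put $\gamma=\eta/(1+\sup|q|+\sup|f|)$. We cut $[a,b]$ into pieces from left to
right, distinguishing two cases.

Suppose that $x\in{\rm supp}\,\chi$ and $|w^0|\ge\gamma$ at the current instant.
Take the piece on which $x^0$ changes by $\e L$. For small $\e$, its length lies
between $\e L/c$ and $2\e L/\gamma$. On it, $|w^0|\ge\gamma/2$ and $\chi_1=1$,
while $u$ and $G$ vary by $o(1)$. The variables $s=x^0/\e$, $y=x^1/\e$ satisfy
\[
dy/ds=v^1/v^0=u+p(s,y),\qquad w^0d\tau=\e\,ds .
\]
By Gronwall's inequality on an $s$-interval of length $L$, the function $y$ is
$o(1)$-close to a solution with constant $u$. By Lemma 9, the piece contributes
at most $\e L(c\eta+o(1))$ to the integral on the right of (6). This is at most
$c\eta+o(1)$ times its length.

In the other case, take a piece of length $\e$. On it $|G|\le c\gamma+o(1)$. By
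the choice of $\gamma$, its contribution is again at most $c\eta+o(1)$ times its
length.

The last piece may be incomplete, and it contributes $o(1)$. Altogether,
$\Delta(S+Q,S+\si)\le c\eta+o(1)$. It remains to choose $\eta$ small, and then
$\e$. \qed

Now let $S$ be a reversible spray. Subtracting the geodesic equation of any
symmetric linear connection, we obtain a force $\si$ with $\si(cv)=c^2\si(v)$ for
all $c\neq0$. Fix a compact set $C\subset M$. By a partition of unity on the
projectivized tangent bundle, $\si$ is on $C$ a finite sum of forces
\[
(\dot x^0)^2F^\mu(x,u)\,\dot\dr_\mu,\qquad u^i=\dot x^i/\dot x^0,
\]
each written in its own chart, with $F^\mu$ of compact support in $(x,u)$.

On $C$ we have $(\dot x^0)^2\le c/(1+|u|^2)$ over the support in $x$. Hence these
forces are approximated uniformly on $C$ whenever $F^\mu$ is approximated by a
uniformly bounded sequence which has the same support in $x$ and converges
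uniformly for bounded $u$. Riemann sums of the Fourier integral of $F^\mu$ in $u$
form such a sequence. They can be taken to consist of finitely many terms
$\chi(x)\cos(k\cdot u)$ and $\chi(x)\sin(k\cdot u)$ with $k\ne0$. For the same
reason, the cosine and sine may be cut off outside a long interval.

After a linear change of $x^1,\ldots,x^n$ which makes $k_ix^i$ the coordinate
$x^1$, each resulting term is a force of the kind in Lemma 10. Lemma 6 completes
the proof of Proposition 3.

\section{EXAMPLES}

The Lorentz force $Fv$ on $W_g$ is not the restriction of a quadratic force unless
$F=0$, because $\sqrt{g(v,v)}\,Fv$ is not a polynomial in $v$. By Proposition 2,
the motion of a charge is nevertheless a limit of geodesic motions in
Riemann--Cartan spaces with the same metric $g$. Similarly, the geodesic spray of
a reversible Finsler metric is quadratic only in the Berwald case, but it is
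always a limit of linear connections by Proposition 3.

The simplest explicit example is
\begin{equation}
\ddot x=\e^{-1/2}\Big((1+\dot x)\cos\frac{t+x}{\e}-2\sin\frac{t+x}{\e}\Big).
\tag{7}
\end{equation}
By Lemmas 4 and 5, in the region $\dot x>-1$ its flow is locally
$O(\e^{1/2})$-close to that of $\ddot x=1/(1+\dot x)$. Here an accuracy $\delta$
is reached with a connection of size $O(1/\delta)$. No equation outside the
quadratic class can be approximated more cheaply.

\st{Proposition 11} Suppose that a dynamic equation $\xi$ is not quadratic in the
velocities. There are a compact coordinate box $U\subset J^1X$ and constants
$T,c>0$ with the following property. If the flows of $\xi_K$ and $\xi$ differ by
at most $\delta$ on $[-T,T]\times U$, with $\delta$ small, then
\[
1+\|K\|_{L^1}\ge c/\delta,
\]
where the norm of the components of $K$ is taken over the projection of $U$ to
$X$.

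\pf Let a third derivative $\dr_u^3\xi^m$ with respect to the velocities be
nonzero at a point $z_0$. Let $F^l(z)$ be the velocity components, at the instant
$t(z_0)$, of the solution of $\xi$ through $z$. Take a small box $U$ about $z_0$
on which $\dr_u^3\xi^m\neq0$ and the matrix $e_iF^l$ is invertible, and let $T$ be
its extent in $t$. Define $F_K^l$ in the same way for $\xi_K$. Then
$\xi F^l=\xi_KF_K^l=0$, and $F_K^l-F^l=O(\delta)$ on $U$.

Choose a nonzero function $\beta\ge0$ supported inside $U$, and put
$\psi=\dr_u^3\beta$. Integration by parts with the measure $dt\,dx\,du$ gives
$\int\psi\xi^m\neq0$ and $\int\psi\xi_K^m=0$. Define $G_l$ by
$G_l\,e_iF^l=\psi\delta^m_i$. Then
\[
\int\psi\xi^m=\int G_l(\xi-\xi_K)F^l=\int G_l\,\xi_K(F_K^l-F^l)
=-\int(F_K^l-F^l)\,{\rm div}(G_l\xi_K).
\]
The divergence contains no derivatives of $K$ with respect to $t$ or $x$. So the
right-hand side is $O(\delta(1+\|K\|_{L^1}))$, while the left-hand side is a fixed
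nonzero number. \qed

Connections of Cartan's Newtonian type have only the components $K_0{}^i{}_0$,
and correspond to forces independent of the velocities. They do not suffice in
Proposition 1, and we can say exactly what they give.

\st{Proposition 12} A dynamic equation $\xi$ on $\bR\times\bR^n$ is a limit of
equations $\ddot x^i=f^i(t,x)$ if and only if $\dr\xi^i/\dr u^i=0$.

\pf The flows of the equations $\ddot x^i=f^i(t,x)$ preserve the measure
$dt\,dx\,du$. So does any limit flow, as one sees by integrating compactly
supported continuous functions. Hence ${\rm div}\,\xi=\dr\xi^i/\dr u^i=0$.

For $n=1$, the converse is trivial. For $n\ge2$, the condition gives
$\xi^i=e_j\psi^{ij}$ with the skew matrix
\[
\psi^{ij}=\int_0^1s^{n-2}\big(\xi^i(t,x,su)u^j-\xi^j(t,x,su)u^i\big)\,ds .
\]
Thus the force $\xi^ie_i$ is a sum of forces $(e_j\psi)e_i-(e_i\psi)e_j$ with
fixed $i<j$. By $(*)$, on a compact set $\psi$ is a $C^1$-limit of sums of
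functions $\chi(t,x)/\La$, where $\La=1+k\cdot u>0$. Take $\varphi=t+k\cdot x$,
$A=e_j$ and $B=2\chi e_i$ in Lemma 5. Then
\[
\frac{\La}{2}\Big[\frac A\La,\frac B\La\Big]
=e_j\Big(\frac\chi\La\Big)e_i-e_i\Big(\frac\chi\La\Big)e_j .
\]
Lemma 6 applies, with $\cQ$ the space of forces independent of $u$. \qed

\medskip\noindent{\it Remark.} The compactness of $D$ in Proposition 1 cannot be
dropped. The solutions of $\ddot x=-\dot x^3$ with $x(0)=0$, $u(0)=u_0>0$ satisfy
$0\le x\le\sqrt{2t}$ and $0<u\le(2t)^{-1/2}$. Suppose that the geodesics of one
connection stayed within Euclidean distance 1 of all of them on $[0,1]$. They
would lie over a compact subset of $X$, where $|\dot u|\le c(1+u^2)$. Hence
$u(t)\ge\cot(ct+{\rm arccot}\,u_0)$ for small $t$ and large $u_0$. Letting
$u_0\to\infty$ gives $\cot ct\le1+(2t)^{-1/2}$, which fails for small $t$.

\section{JACOBI FIELDS}

The Jacobi fields of a dynamic equation along a solution $\Phi_t(z)$ are the
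solutions of the linearized equation, and they are described by the differential
$d\Phi_t$. For $\xi_K$, they are the Jacobi fields of the connection $K$ with
zero temporal component, which were considered by Mangiarotti and Sardanashvily
(1999). We make no claim that the Jacobi fields of $\xi$ and $K$ are close at all
instants. They can, however, be matched at any discrete set of instants.

\st{Proposition 13} Let $\Theta\subset I$ have no accumulation point in $I$, and
let $\delta'$ be a positive function on $\Theta$. The connection in Proposition 1
can be chosen so that $d\Phi^K_t$ is $\delta'(t)$-close to $d\Phi_t$ on $D$ for
every $t\in\Theta$.

\pf Include $\Theta$ among the instants $t_j$ used in Section 2, in both
directions of time, and decrease the numbers $\delta_j$ accordingly. \qed

For instance, fix $z\in D$ and let $J(t)$ be the derivative of the position at
the instant $t$ with respect to the initial velocity. An instant $t>t_0$ is
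conjugate to $t_0$ when $J(t)$ is singular. Orient the vertical tangent spaces of
$X$ continuously along the solution, and suppose that $\det J$ has opposite signs
at two instants $t_0<t'<t''$. Take $\Theta=\{t',t''\}$, with $\delta$ and
$\delta'$ small. Then the corresponding determinant for $K$ also changes sign. So
the geodesic of $K$ with the initial data $z$ has a conjugate point between $t'$
and $t''$.

\section*{REFERENCES}

{\parindent=0pt\parskip=3pt
Adler, R. (1946). {\it Proceedings of the IRE}, {\bf 34}, 351.

Besharat, A., and Penin, A. A. (2026). Nonlinear dynamics of rapidly driven
systems, arXiv:2605.28996.

Carleman, T. (1927). {\it Arkiv f\"or Matematik, Astronomi och Fysik}, {\bf 20B},
No. 4.

Cartan, \'E. (1923). {\it Annales Scientifiques de l'\'Ecole Normale
Sup\'erieure}, {\bf 40}, 325.

Cybenko, G. (1989). {\it Mathematics of Control, Signals and Systems}, {\bf 2},
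303.

Del Riego, L., and Parker, P. E. (2007). General connections, exponential maps,
and second-order differential equations, arXiv:0711.2549.

Eisenhart, L. P. (1928). {\it Annals of Mathematics}, {\bf 30}, 591.

Giachetta, G., Mangiarotti, L., and Sardanashvily, G. (2009). Advanced mechanics.
Mathematical introduction, arXiv:0911.0411.

Ibrahim, H., and Monneau, R. (2009). On the rate of convergence in periodic
homogenization of scalar first-order ordinary differential equations,
arXiv:0903.1437.

Jurdjevic, V., and Kupka, I. (1985). {\it Mathematische Annalen}, {\bf 272}, 361.

Kazandjian, B., Pozzoli, E., and Sigalotti, M. (2025). Orbits and attainable
Hamiltonian diffeomorphisms of mechanical Liouville equations, arXiv:2509.24960.

Kurzweil, J., and Jarn\'{\i}k, J. (1987). {\it Zeitschrift f\"ur Angewandte
Mathematik und Physik}, {\bf 38}, 241.

Lee, H., Pabbaraju, C., Sevekari, A., and Risteski, A. (2021). Universal
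approximation for log-concave distributions using well-conditioned normalizing
flows, arXiv:2107.02951.

L\'opez-Monsalvo, C. S. (2026). The kinematic structures and the inertial
geometry of a moving charge, arXiv:2609.11165.

Mangiarotti, L., and Sardanashvily, G. (1999). Nonrelativistic geodesic motion,
{\it International Journal of Theoretical Physics}, {\bf 38}, 2703.

Mangiarotti, L., and Sardanashvily, G. (2000). {\it Journal of Mathematical
Physics}, {\bf 41}, 835.

Piccinini, L. C. (1978). {\it Rendiconti del Circolo Matematico di Palermo},
{\bf 27}, 95.

Sussmann, H. J., and Liu, W. (1991). In {\it Proceedings of the 30th IEEE
Conference on Decision and Control}, p. 437.

Turaev, D. (2003). {\it Nonlinearity}, {\bf 16}, 123.
}

\end{document}
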